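\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\I}{\mathcal I}

\title{Optimal solvability conditions for elliptic equations with a superlinear gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for $-\Div(A(x)\nabla u)=H(x,u,\nabla u)+f$, where $A$ has bounded measurable coefficients, $|H|\le g(|u|)|\nabla u|^q$, $1<q<2$ and $g$ is nonincreasing. When $g(t)\le\gamma t^{-\alpha}$ with $0<\alpha\le q-1$, Latorre, Magliocca and Segura de Le\'on obtained solutions provided the datum or $\gamma$ is small. We show that no smallness is needed. We also characterize the functions $g$ for which every datum in $L^m$, $1\le m<\frac N2$, or every finite measure, is admissible. Under a regularity assumption on $g$, all problems with data of a given size are solvable if and only if one radial equation has a supersolution near the origin. This yields the sharp constant for Marcinkiewicz data and the optimal Zygmund class in the limit case. An example shows that the regularity assumption cannot be dropped.
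\end{abstract}

\maketitle

\section{Introduction}

We study the solvability of a class of Dirichlet problems in a bounded open set $\Omega\subset\R^N$, $N\ge3$. The prototype is
\begin{equation}\label{model}
\begin{cases}
-\Delta u=g(|u|)|\nabla u|^q+f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where
\begin{enumerate}
\item[H1.] $g:[0,\infty)\to(0,\infty)$ is continuous and nonincreasing;
\item[H2.] $1<q<2$;
\item[H3.] $f$ belongs to $L^m(\Omega)$ with $1\le m<\frac N2$, or is a finite Radon measure.
\end{enumerate}
We ask how fast $g$ must decay for every datum in a given space to be admissible, and how singular the datum may be for a given $g$. The answers involve the exponents
\[
\alpha_m=\frac{N(q-1)-mq}{N-2m},\qquad \zeta=\frac{N-2}{2-q}.
\]

\subsection{Background}
For $q=2$, the case of an integrable $g$ is treated in \cite{S,P}. Porretta and Segura de Le\'on \cite{PS} solved the quadratic problem for every $f\in L^{N/2}$ when $g$ vanishes at infinity. They also solved it for every $f\in L^m$, $1<m<\frac N2$, when $g(t)\le\gamma/t$ with $\gamma<\frac{N(m-1)}{N-2m}$.

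For $1<q<2$ and constant $g$, large data are not admissible. Grenon, Murat and Porretta \cite{GMP} obtained solutions for small data in $L^{N(q-1)/q}$ if $q>\frac N{N-1}$, and for small measures if $q<\frac N{N-1}$. In the same setting, symmetrization gives comparison results \cite{FM} and sharp smallness conditions \cite{AFM,DG}.

The work closest to ours is that of Latorre, Magliocca and Segura de Le\'on \cite{LMS}. They assume $g(t)\le\gamma t^{-\alpha}$ with $\alpha>0$ and prove the following.
\begin{enumerate}
\item[L1.] If $m>1$ and $\alpha_m\le\alpha<q-1$, there is a solution when $\|f\|_{L^m}$ is small. If $\alpha_1<\alpha<q-1$, there is a solution for small measures.
\item[L2.] If $\alpha=q-1$, all data are admissible when $\gamma$ is small. If $\alpha>q-1$, no restriction is needed.
\item[L3.] On the limit line $\alpha=\alpha_1$, some $L^1$ data are not admissible. The class $L(\log L)^N$ is proposed as a substitute.
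\end{enumerate}
In \cite{LMS}, smallness of the datum is regarded as inherent to the superlinear range $\alpha<q-1$. We know of no later improvement of L1--L3.

\subsection{Our results}
\begin{enumerate}
\item[R1.] All the smallness assumptions in L1 and L2 can be removed (Theorem \ref{exist}).
\item[R2.] For $m>1$, every $f\in L^m$ is admissible if and only if $g\to0$ and $g(t)=O(t^{-\alpha_m})$ at infinity. Every $f\in L^1$, or equivalently every measure, is admissible if and only if $g\to0$ and $\int_1^\infty g(t)t^{\alpha_1-1}dt<\infty$ (Theorems \ref{exist} and \ref{optimal}).
\item[R3.] If $g\to0$ and $tg'(t)/g(t)$ has a limit, solvability reduces exactly to a local radial problem (Theorem \ref{reduction}). This fails for general $g$ (Proposition \ref{counter}).
\item[R4.] When $g$ is a power at infinity, we find the sharp constant for data in the Marcinkiewicz space $M^m$, and its analogue on the limit line (Theorem \ref{threshold}). The optimal Zygmund class on that line is $L(\log L)^\zeta$. Hence the class proposed in L3 works precisely when $q\le1+\frac2N$.
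\end{enumerate}

We start from differential inequalities for rearrangements, as in Talenti's method \cite{T} and in \cite{FM,AFM}. The obstacle is that symmetrization bounds $u$ from above, while the decay of $g$ helps only where $u$ is large. So we do not compare $u$ with a radial solution. We compare their fluxes through level sets, and let the flux of $u$ exceed the radial one by an amount that depends on how far $u$ lies below the radial solution. This works when a certain function of the radial solution is convex, and it controls the highest level sets. The remaining levels cause no trouble because $g\to0$. The idea of treating high and low levels separately appears in \cite{PS,GMP}.

\subsection{Plan of the paper}
Section 2 contains the assumptions and the statements. The estimates are proved in Section 3, and we pass to the limit in Section 4. Section 5 establishes the regularity of the solutions. The necessary conditions, the radial criterion and the sharp constants are proved in Section 6. Section 7 contains the counterexample.

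\section{Assumptions and statement of results}

\subsection{Notation}
We write $B_r$ for the ball of radius $r$ centred at the origin, $\omega_N=|B_1|$, $T_k(t)=\max\{-k,\min\{t,k\}\}$ and $G_k(t)=t-T_k(t)$. We set
\[
\theta=\frac q2,\qquad \nu=1-\frac2N,\qquad P(s)=N\omega_N^{1/N}s^{1-1/N}.
\]
Thus $P(s)$ is the perimeter of a ball of measure $s$, and $P^2$ is a multiple of $s^{1+\nu}$. The decreasing rearrangement of $u$ is $u^*(s)=\inf\{t\ge0:|\{|u|>t\}|\le s\}$. For a finite Radon measure $\mu$, with total variation $\|\mu\|$, we put
\[
F_\mu(s)=\sup\{|\mu|(E):E\text{ Borel},\ |E|\le s\}.
\]
For an integrable function, $F_f(s)=\int_0^sf^*$. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Assumptions}
We consider
\begin{equation}\label{problem}
\begin{cases}
-\Div(A(x)\nabla u)=H(x,u,\nabla u)+\mu&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
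\end{cases}
\end{equation}
Here $\mu$ is a finite Radon measure, $A$ is a measurable symmetric matrix and $H$ is a Carath\'eodory function. We assume that
\begin{equation}\label{struct}
|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda|\xi|^2,\qquad |H(x,t,\xi)|\le g(|t|)|\xi|^q,
\end{equation}
with $g$ and $q$ as in H1 and H2. The lower ellipticity constant has been normalized by dividing the equation by it. The setting of \cite{LMS} is included, since a continuous function bounded by $\gamma|t|^{-\alpha}$ is also bounded by $C(1+|t|)^{-\alpha}$.

\subsection{Notions of solution}
Write $\mu=\mu_0+\mu_s^+-\mu_s^-$, where $\mu_0$ does not charge sets of zero capacity and $\mu_s^\pm$ are concentrated on such a set.

\begin{Definition}[\cite{DMOP}]
A function $u\in W_0^{1,1}(\Omega)$ is a \emph{renormalized solution} of \eqref{problem} if $T_k(u)\in H_0^1(\Omega)$ for all $k$, $H(x,u,\nabla u)\in L^1(\Omega)$, and the following two conditions hold. First,
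\begin{equation}\label{ren}
\int_\Omega A\nabla u\cdot\nabla(S(u)\varphi)\,dx=\int_\Omega H(x,u,\nabla u)S(u)\varphi\,dx+\int_\Omega S(u)\varphi\,d\mu_0
\end{equation}
whenever $S$ is Lipschitz with compact support, $\varphi\in H^1(\Omega)\cap L^\infty(\Omega)$ and $S(u)\varphi\in H_0^1(\Omega)$. Second, for all $\varphi\in C_b(\Omega)$,
\begin{equation}\label{asym}
\lim_{k\to\infty}\frac1k\int_{\{k\le\pm u\le2k\}}\varphi\,A\nabla u\cdot\nabla u\,dx=\int_\Omega\varphi\,d\mu_s^\pm.
\end{equation}
\end{Definition}

A \emph{weak solution} is a function $u\in H^1_0(\Omega)$, with $H(x,u,\nabla u)\in L^1(\Omega)$, that satisfies the equation against all test functions in $H^1_0(\Omega)\cap L^\infty(\Omega)$. Our nonexistence results hold for the following local notion.

\begin{Definition}
Let $f\ge0$ be integrable. A \emph{supersolution} of
\begin{equation}\label{eqA}
-\Div(A\nabla u)=g(|u|)|\nabla u|^q+f
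\end{equation}
in an open set is an a.e.\ finite function $u\ge0$ such that, for every $k>0$, $T_k(u)\in H^1_{\rm loc}$ and
\[
-\Div(A\nabla T_k(u))\ge\big(g(u)|\nabla u|^q+f\big)\chi_{\{u<k\}}
\]
in the sense of distributions.
\end{Definition}

\subsection{Main results}
Let $\sigma=\frac{m(N-2)}{N-2m}$.

\begin{Theorem}[Existence for every datum]\label{exist}
Assume \eqref{struct} and $\lim_{t\to\infty}g(t)=0$.
\begin{enumerate}
\item Let $1<m<\frac N2$ and suppose that
\begin{equation}\label{gm}
\limsup_{t\to\infty}t^{\alpha_m}g(t)<\infty.
\end{equation}
Then, for every $\mu=f\in L^m(\Omega)$, problem \eqref{problem} has a renormalized solution with
\[
(1+|u|)^{\frac\sigma2-1}u\in H_0^1(\Omega),\qquad H(x,u,\nabla u)\in L^{\min\{m,2/q\}}(\Omega).
\]
If $m\ge\frac{2N}{N+2}$, then $u$ is a weak solution, $|u|^{\sigma/2}\in H_0^1(\Omega)$, $H(x,u,\nabla u)\in L^{2/q}(\Omega)$ and $H(x,u,\nabla u)u\in L^1(\Omega)$.
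\item Suppose that
\begin{equation}\label{g1}
\int_1^\infty g(t)\,t^{\alpha_1-1}\,dt<\infty.
\end{equation}
Then \eqref{problem} has a renormalized solution for every finite Radon measure $\mu$.
\end{enumerate}
\end{Theorem}

Since $\alpha_m<\alpha_1<q-1$ for $m>1$, this covers every range of exponents in \cite{LMS}.

\begin{Theorem}[Optimality]\label{optimal}
Let $1\le m<\frac N2$. Suppose that, in some $\Omega$, problem \eqref{model} has a renormalized solution for every nonnegative $f\in L^m(\Omega)$. Then $\lim_{t\to\infty}g(t)=0$. Moreover, \eqref{gm} holds if $m>1$, and \eqref{g1} holds if $m=1$.
\end{Theorem}

\begin{Theorem}[Reduction to a radial problem]\label{reduction}
Suppose that $g$ is $C^1$ for large $t$ and that
\begin{equation}\label{reg}
\lim_{t\to\infty}g(t)=0,\qquad \lim_{t\to\infty}\frac{-tg'(t)}{g(t)}=\alpha\in[0,\infty].
\end{equation}
Let $f_0\in L^1(\R^N)$ be nonzero, nonnegative and radially nonincreasing. The following are equivalent.
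\begin{enumerate}
\item[(a)] Problem \eqref{problem} has a renormalized solution for every $\Omega$, all $A$ and $H$ satisfying \eqref{struct} for some $\Lambda$, and every $\mu=f\in L^1(\Omega)$ such that $F_f(s)\le F_{f_0}(s)$ for small $s$.
\item[(b)] Problem \eqref{model} with $f=f_0$ has a renormalized solution in some ball $B_R$.
\item[(c)] The equation in \eqref{model} with $f=f_0$ has a supersolution in some ball $B_R$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Sharp thresholds]\label{threshold}
Let $1\le m<\frac N2$ and suppose that $g(t)=\gamma t^{-\alpha}$ for large $t$, with $\alpha=\alpha_m>0$. Put $\beta=\frac Nm-2$ and
\begin{align*}
\psi(x)&=|x|^{-N/m},&a_0&=\beta(N-2-\beta),&&\text{if }m>1,\\
\psi(x)&=|x|^{-N}\big(\log\tfrac1{|x|}\big)^{-\zeta-1},&a_0&=\beta\zeta,&&\text{if }m=1.
\end{align*}
Define
\[
K^*=\max_{c>0}\big(a_0c-\gamma\beta^qc^{q-\alpha}\big),
\]
and let $f_0=K\psi$ near the origin. Then {\rm(a)--(c)} hold if $K<K^*$ and fail if $K>K^*$. If $m>1$, they also hold for $K=K^*$.

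In particular, when $\alpha=\alpha_1$, problem \eqref{problem} is solvable for every $f\in L(\log L)^\zeta$, and $\zeta$ cannot be replaced by a smaller exponent.
\end{Theorem}

We do not decide the case $m=1$, $K=K^*$.

\subsection{Connection among parameters}
With $\beta=\frac Nm-2$, the exponent $\alpha_m$ is the one for which the three terms of \eqref{model} scale alike when $u=|x|^{-\beta}$, $f=|x|^{-N/m}$ and $g(t)=t^{-\alpha_m}$. We shall use the identities
\begin{equation}\label{id}
\begin{gathered}
\sigma\beta=N-2,\qquad q-1-\alpha_m=\frac{2-q}\beta=\frac\sigma\zeta,\\
q\Big(1-\frac1N\Big)-1=\nu\alpha_1,\qquad (N-1)(2-q)=(N-2)(1-\alpha_1).
\end{gathered}
\end{equation}
In particular, $\alpha_m<q-1<\theta$.

\subsection{Our starting point}
We need two facts about the linear problem, that is, \eqref{problem} with $H=0$.
\begin{enumerate}
\item[F1.] If a sequence of bounded data is bounded in $L^1(\Omega)$, the weak solutions $u_n$ are relatively compact in $W_0^{1,1}(\Omega)$, and $T_k(u_n)$ is bounded in $H_0^1(\Omega)$ for each $k$ \cite{BG}.
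\item[F2.] For every finite Radon measure $\mu$ there is a renormalized solution $u$ \cite{DMOP}, and it is a solution by duality in the sense of \cite{St}. This means that $\int u\phi\,dx=\int\varphi\,d\mu$ for every $\phi\in L^\infty(\Omega)$, where $\varphi\in H_0^1(\Omega)\cap C_b(\Omega)$ solves $-\Div(A\nabla\varphi)=\phi$.
\end{enumerate}
To obtain the identity in F2, take $S(t)=\min\{1,(2-|t|/k)^+\}$ in \eqref{ren}, and let $k\to\infty$ using \eqref{asym}.

By this identity, a renormalized solution of the Dirichlet problem for \eqref{eqA} is nonnegative. It is then a supersolution. Indeed, take $0\le\varphi\in C_c^\infty(\Omega)$ in \eqref{ren}, with $S(t)=\min\{1,(k-t)^+/\delta\}$ for $t\ge0$, and let $\delta\to0$.

To approximate \eqref{problem}, restrict $\mu$ to an exhausting sequence of compact sets and mollify. This gives $\mu_n\in C_c^\infty(\Omega)$ with
\[
F_{\mu_n}\le F_\mu,\qquad \int_\Omega\varphi\mu_n\,dx\to\int_\Omega\varphi\,d\mu\quad\text{for all }\varphi\in C_b(\Omega).
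\]
If $\mu=f\in L^m(\Omega)$, then also $\mu_n\to f$ in $L^m(\Omega)$. By Schauder's theorem and the $L^\infty$ estimate of \cite{St}, there is $u_n\in H_0^1(\Omega)\cap L^\infty(\Omega)$ solving
\begin{equation}\label{appr}
-\Div(A\nabla u_n)=T_n\big(H(x,u_n,\nabla u_n)\big)+\mu_n.
\end{equation}

\section{A priori estimates}

The quantity to be estimated is
\[
J_n(s)=\int_{\{|u_n|>u_n^*(s)\}}g(|u_n|)|\nabla u_n|^q\,dx,\qquad s>0.
\]
Note that $J_n(0+)=0$ and that $J_n(|\Omega|)$ is the integral over all of $\Omega$. We drop the index $n$ in the proofs of this section.

\subsection{Differential inequalities}

\begin{Lemma}\label{diff}
The functions $u_n^*$ and $J_n$ are locally Lipschitz on $(0,\infty)$. With $w_n=-(u_n^*)'$, we have almost everywhere
\begin{equation}\label{di}
w_n\le\frac{F_\mu+J_n}{P^2},\qquad J_n'\le g(u_n^*)\big[(F_\mu+J_n)w_n\big]^\theta.
\end{equation}
\end{Lemma}

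\begin{proof}
Let $s,\delta>0$, $t_1=u^*(s+\delta)$, $t_2=u^*(s)$ and $M=(F_\mu+J)(s+\delta)$. Suppose that $t_1<t_2$, and let $E=\{t_1<|u|<t_2\}$. We have $|\{|u|>t_1\}|\le s+\delta$, and $|\{|u|>t\}|>s$ for $t<t_2$. Hence $|E|\le\delta$.

Testing \eqref{appr} with $T_{t_2-t_1}(G_{t_1}(u))$ gives $\int_E|\nabla u|^2\le(t_2-t_1)M$. By the coarea formula and the isoperimetric inequality,
\[
(t_2-t_1)P(s)\le\int_E|\nabla u|\,dx\le\big[\delta(t_2-t_1)M\big]^{1/2}.
\]
Since $\nabla u=0$ a.e.\ on $\{|u|=t_2\}$, H\"older's inequality controls the increment of $J$. We obtain
\[
t_2-t_1\le\frac{\delta M}{P(s)^2},\qquad J(s+\delta)-J(s)\le g(t_1)\big[(t_2-t_1)M\big]^\theta\delta^{1-\theta}.
\]
Both inequalities are trivial if $t_1=t_2$. They give the Lipschitz property. Dividing by $\delta$ and letting $\delta\to0$ gives \eqref{di}.
\end{proof}

\subsection{The highest level sets}

\begin{Definition}
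A \emph{barrier} for $\mu$ consists of a continuous nonincreasing function $h\ge g$ on $[0,\infty)$ and two positive, locally Lipschitz functions $V,Z$ on an interval $(0,s_0]$, with the following properties.
\begin{enumerate}
\item[B1.] $V'=-Z/P^2$, and the function
\[
F(s)=Z(s)-\int_0^sh(V)(Z/P)^q
\]
is positive and nondecreasing, with $F\ge F_\mu$.
\item[B2.] The function $b=h(V)^{1/\theta}Z/P^2$ is locally Lipschitz and nonincreasing, and $\int_0^{s_0}b=\infty$.
\end{enumerate}
\end{Definition}

Condition B1 says that $V(\omega_N|x|^N)$ is a radial supersolution with flux $Z$. Set $\Gamma(t)=\int_0^th^{1/\theta}$. Then $b=-(\Gamma(V))'$, so B2 says that $\Gamma(V)$ is convex and unbounded.

\begin{Proposition}\label{top}
If $\mu$ has a barrier, then for every $n$
\begin{equation}\label{key}
(F+J_n)^{1-\theta}\le Z^{1-\theta}+b^{\theta-1}\Gamma(V)\qquad\text{on }(0,s_0].
\end{equation}
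Moreover, $\lim_{s\to0}\sup_nJ_n(s)=0$.
\end{Proposition}

\begin{proof}
Put $Y=F+J$ and $a=-(\Gamma(u^*))'=h(u^*)^{1/\theta}w$. By \eqref{di} and B1,
\[
Y'\le F'+Y^\theta a^\theta,\qquad Z'=F'+Z^\theta b^\theta.
\]
Consider the locally Lipschitz functions
\[
D=\frac{Y^{1-\theta}-Z^{1-\theta}}{1-\theta},\qquad E=\theta\,b^{\theta-1}\big(\Gamma(V)-\Gamma(u^*)\big)^+.
\]
We claim that $D\le E$, which implies \eqref{key}. On the set $\{D>E\}$ we have $Y>Z$, and so
\[
D'\le F'\,(Y^{-\theta}-Z^{-\theta})+a^\theta-b^\theta\le a^\theta-b^\theta.
\]
We split this set into two parts.

Where $u^*<V$, we use that $b^{\theta-1}$ is nondecreasing and that $t\mapsto t^\theta$ is concave. This gives
\[
E'\ge\theta b^{\theta-1}(a-b)\ge a^\theta-b^\theta,
\]
and therefore $(D-E)'\le0$.

Where $u^*\ge V$, we have $E=E'=0$ a.e. Also $h(u^*)\le h(V)$ and $w\le Y/P^2$, so $a\le bY/Z$. Hence
\[
(D-E)'\le b^\theta\big[(Y/Z)^\theta-1\big]\le C(D-E)
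\]
on each compact subinterval of $(0,s_0]$. Here $C$ may depend on $n$ and on the subinterval.

Since $u$ is bounded and $V(0+)=\infty$, we have $u^*<V$ on some interval $(0,s_1]$. There $(D-E)^+$ is nonincreasing. It tends to $0$ as $s\to0$, because $Y(0+)=F(0+)=Z(0+)$. So it vanishes on $(0,s_1]$, and Gronwall's lemma shows that it vanishes on $[s_1,s_0]$. The claim follows.

For the last assertion, note that $\int_0^{s_0}b^\theta\le\int_0^{s_0}Z'Z^{-\theta}<\infty$. For $s<s_2\le s_0$, the monotonicity of $b$ gives
\[
b(s)^{\theta-1}\Gamma(V(s))\le b(s)^{\theta-1}\Gamma(V(s_2))+\int_0^{s_2}b^\theta.
\]
Let $s\to0$, so that $b(s)\to\infty$, and then let $s_2\to0$. We find that the last term in \eqref{key} tends to $0$. Since $Z(0+)=F(0+)$, the assertion follows.
\end{proof}

\subsection{The global estimate}
The next result explains why the size of the datum plays no role.

\begin{Proposition}\label{global}
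Suppose that $g(t)\to0$ as $t\to\infty$, and that $\sup_nJ_n(s_0)<\infty$ for some $s_0>0$. Then, with $C$ independent of $n$,
\begin{equation}\label{glob}
\int_\Omega g(|u_n|)|\nabla u_n|^q\,dx\le C,\qquad u_n^*(s)\le Cs^{-\nu}.
\end{equation}
\end{Proposition}

\begin{proof}
We may assume $s_0\le|\Omega|$. Let $Y=\|\mu\|+J$, and take $M>0$, independent of $n$, with $Y(s_0)\le M$. Choose $k$ so large that
\[
g(k)\big(2M/P(s_0)\big)^q|\Omega|<M,
\]
and set $s_1=\max\{s_0,|\{|u|>k\}|\}$. On $(s_0,s_1)$ we have $u^*>k$, so \eqref{di} gives $Y'\le g(k)(Y/P(s_0))^q$. By the choice of $k$, the function $Y$ cannot reach $2M$ on $[s_0,s_1]$.

Next, $\int_{s_1}^{|\Omega|}w=u^*(s_1)\le k$. The second inequality in \eqref{di} and H\"older's inequality yield
\[
Y(|\Omega|)\le2M+g(0)\,k^\theta|\Omega|^{1-\theta}\,Y(|\Omega|)^\theta.
\]
Since $\theta<1$, this bounds $Y(|\Omega|)$. Integrating $w\le Y(|\Omega|)/P^2$ gives the bound for $u^*$.
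\end{proof}

\section{Compactness and convergence results}

\begin{Proposition}\label{conv}
Suppose that $g(t)\to0$ and that $\mu$ has a barrier. Then a subsequence of $(u_n)$ converges in $W_0^{1,1}(\Omega)$ to a renormalized solution $u$ of \eqref{problem}, and $H_n:=T_n(H(x,u_n,\nabla u_n))\to H(x,u,\nabla u)$ in $L^1(\Omega)$.
\end{Proposition}

\begin{proof}
By Propositions \ref{top} and \ref{global}, the right-hand side of \eqref{appr} is bounded in $L^1(\Omega)$. By F1, a subsequence converges in $W_0^{1,1}(\Omega)$ to some $u$, and we may assume that $u_n$ and $\nabla u_n$ converge a.e.

Given $s>0$, the bound \eqref{glob} provides $k$ with $u_n^*(s)<k$ for all $n$. For every measurable $E\subset\Omega$,
\[
\int_E|H_n|\,dx\le J_n(s)+g(0)\,\|\nabla T_k(u_n)\|_{L^2}^q\,|E|^{1-\theta}.
\]
By Proposition \ref{top} and F1, the sequence $(H_n)$ is equi-integrable. Vitali's theorem gives its convergence in $L^1(\Omega)$.

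Let $\tilde u$ be a renormalized solution of the linear problem with datum $H(x,u,\nabla u)+\mu$. For $\phi$ and $\varphi$ as in F2,
\[
\int_\Omega u\phi\,dx=\lim_n\int_\Omega u_n\phi\,dx=\lim_n\int_\Omega(H_n+\mu_n)\varphi\,dx=\int_\Omega\tilde u\phi\,dx.
\]
Hence $u=\tilde u$, and $u$ is a renormalized solution of \eqref{problem}.
\end{proof}

It remains to construct barriers.

\subsection{The case of $L^m$ data}

\begin{Proposition}\label{barm}
Let $1<m<\frac N2$. Assume that $g(t)\to0$, that \eqref{gm} holds, and that $F_\mu(s)=o(s^{1-1/m})$ as $s\to0$. Then $\mu$ has a barrier. Moreover,
\begin{equation}\label{small}
\lim_{s\to0}\ \sup_n\ s^{\beta/N}u_n^*(s)=0.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\alpha=\max\{\alpha_m,0\}$, so that $\alpha<q-1$. Choose $\gamma$ such that $h(t)=\gamma\max\{1,t\}^{-\alpha}\ge g(t)$. For $c\in(0,1)$ put
\[
V=cs^{-\beta/N},\qquad Z=-P^2V'.
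\]
Then $Z$ is a fixed multiple of $cs^{1-1/m}$. In this proof $C$ is independent of $c$. By \eqref{id}, for $s\le1$,
\[
h(V)(Z/P)^q\le Cc^{q-\alpha}s^{-1/m}.
\]
Since $q-\alpha>1$, this is at most $Z'/2$ for every small $c$. Then $F$ is nondecreasing and $F\ge Z/2$. Take $s_0\le1$ so small that $Z/2\ge F_\mu$ and $V\ge1$ on $(0,s_0]$. Thus B1 holds. Also
\[
b=\frac\beta N\gamma^{1/\theta}\,\frac{V^{1-\alpha/\theta}}s
\]
with $\alpha<\theta$, so B2 holds.

Furthermore, $\Gamma(V)\le Csb$ and $sb^\theta\le sZ'Z^{-\theta}\le Z^{1-\theta}$. Hence \eqref{key} gives $F+J_n\le CZ$ on $(0,s_0]$, and \eqref{di} gives
\[
u_n^*(s)\le u_n^*(s_0)+Cc\,s^{-\beta/N}.
\]
By \eqref{glob}, $u_n^*(s_0)$ is bounded in $n$. Since $c$ is arbitrarily small, \eqref{small} follows.
\end{proof}

If $f\in L^m(\Omega)$, then $F_f(s)\le\|f^*\|_{L^m(0,s)}s^{1-1/m}=o(s^{1-1/m})$. So Propositions \ref{barm} and \ref{conv} prove the existence assertion in Theorem \ref{exist}(1).

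\subsection{The case of measure data}

\begin{proof}[Proof of Theorem \ref{exist}(2)]
Define
\[
h(t)=\theta\int_0^1g(t\tau)\tau^{\theta-1}d\tau=\theta\,t^{-\theta}\int_0^tg(\tau)\tau^{\theta-1}d\tau.
\]
Then $h\ge g$, and $h$ is nonincreasing and $C^1$ on $(0,\infty)$. The function $t^\theta h(t)$ is nondecreasing, so $-th'/h\le\theta$ and $\Gamma(\infty)=\infty$. Since $\alpha_1<\theta$, Fubini's theorem shows that $h$ satisfies \eqref{g1}. By monotonicity, $t^{\alpha_1}h(t)\to0$ as $t\to\infty$.

Let $M=\|\mu\|+1$ and
\[
V_0(s)=\int_s^\infty\frac M{P^2}=\frac{Ms}{\nu P(s)^2},\qquad Z(s)=M+\int_0^sh(V_0)\Big(\frac{2M}P\Big)^q.
\]
By \eqref{id}, $sZ'$ is a constant multiple of $h(V_0)V_0^{\alpha_1}$. Therefore the last integral converges, and $sZ'\to0$ as $s\to0$. Choose $s_0$ such that $Z\le2M$ and $sZ'\le\frac2NZ$ on $(0,s_0]$, and put
\[
V(s)=V_0(s_0)+\int_s^{s_0}\frac Z{P^2}\ \ge\ V_0(s).
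\]
Then $h(V)(Z/P)^q\le Z'$. So $F$ is nondecreasing and $F\ge M$, which is B1. Moreover $s|V'|/V\le2\nu$, and hence
\[
\frac{sb'}b\le\frac{s|V'|}V+\frac{sZ'}Z-(1+\nu)\le2\nu+\frac2N-1-\nu=0.
\]
Since $\Gamma(V)$ is unbounded, B2 holds. Proposition \ref{conv} completes the proof.
\end{proof}

\section{Results on further regularity}

\begin{proof}[End of the proof of Theorem \ref{exist}(1)]
Let $v=1+|u_n|$, $p=N/\beta$ and $I_n=\int_\Omega v^{\sigma-2}|\nabla u_n|^2dx$. By \eqref{gm}, $g(|u_n|)\le Cv^{-\alpha_m}$. We have $(\sigma-1)m'=p$, and by \eqref{id},
\[
\sigma+\frac{2(q-1-\alpha_m)}{2-q}=p.
\]
Young's inequality therefore gives, for every $\delta>0$,
\begin{equation}\label{young}
v^{\sigma-1-\alpha_m}|\nabla u_n|^q\le\delta v^{\sigma-2}|\nabla u_n|^2+C_\delta v^p,\qquad |\mu_n|v^{\sigma-1}\le|\mu_n|^m+v^p.
\end{equation}
Testing \eqref{appr} with $(v^{\sigma-1}-1)\operatorname{sign}u_n$, we get
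\[
I_n\le C\Big(1+\int_\Omega v^p\,dx\Big).
\]

Let $\e>0$. By \eqref{small} there is $s_\e<|\Omega|$, independent of $n$, such that $(v^*)^{p-\sigma}\le\e s^{-2/N}$ on $(0,s_\e]$. The Hardy and P\'olya--Szeg\H{o} inequalities give $\int_0^\infty s^{-2/N}(\varphi^*)^2ds\le C\|\nabla\varphi\|_{L^2}^2$ for $\varphi\in H_0^1(\Omega)$. Applying this to $\varphi=v^{\sigma/2}-1$, we obtain
\[
\int_\Omega v^p\,dx\le\e\int_0^{s_\e}s^{-2/N}(v^*)^\sigma ds+|\Omega|\,v^*(s_\e)^p\le C\e(1+I_n)+C_\e.
\]
Taking $\e$ small shows that $I_n$ and $\int v^p$ are bounded. Thus $(1+|u|)^{\frac\sigma2-1}u\in H_0^1(\Omega)$ and $u\in L^p(\Omega)$.

Now write $v=1+|u|$ and $H=H(x,u,\nabla u)$. Since $2-\sigma-\frac{2\alpha_m}q=p\big(\frac2{qm}-1\big)$, we have
\[
|H|^{2/q}\le C\,v^{p(\frac2{qm}-1)}\,v^{\sigma-2}|\nabla u|^2.
\]
If $qm\ge2$, this gives $H\in L^{2/q}(\Omega)$. If $qm<2$, raise it to the power $qm/2$; H\"older's inequality then gives $H\in L^m(\Omega)$.

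Finally, let $m\ge\frac{2N}{N+2}$, that is, $\sigma\ge2$. Then $u_n$ and $|u_n|^{\sigma/2}$ are bounded in $H_0^1(\Omega)$. So $|u|^{\sigma/2}\in H^1_0(\Omega)$ and $H\in L^{2/q}(\Omega)$, and passing to the limit in \eqref{appr} shows that $u$ is a weak solution. Also $|Hu|\le Cv^{\sigma-1-\alpha_m}|\nabla u|^q$, which is integrable by \eqref{young}.
\end{proof}

\begin{Remark}
In \cite{LMS}, the property $H\in L^m(\Omega)$ is stated for all $1<m<\frac{2N}{N+2}$. The H\"older inequality used there requires $qm\le2$, and in that range we obtain the same conclusion.
\end{Remark}

\section{Optimality results}

\subsection{From supersolutions to radial solutions}
The first lemma follows the proof of the weak maximum principle in \cite[Theorem 8.1]{GT}.

\begin{Lemma}\label{comp}
Let $u$ be a supersolution of \eqref{eqA} in a ball $B$. Let $z$ be Lipschitz in $\overline B$, with $z\le0$ on $\partial B$ and
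\[
-\Div(A\nabla z)\le g(z^+)|\nabla z|^q+f\quad\text{in }\mathcal D'(B).
\]
Then $z\le u$ a.e.\ in $B$.
\end{Lemma}

\begin{proof}
Take $k>\max z^+$ and suppose that $l_0=\operatorname{ess\,sup}(z-T_k(u))>0$. For $0<l<l_0$, the function $W=(z-T_k(u)-l)^+$ is nonzero and bounded, lies in $H^1(B)$, and has compact support. Where $W>0$ we have $u<z$. There, by the monotonicity of $g$ and the convexity of $|\xi|^q$,
\[
g(z)|\nabla z|^q-g(u)|\nabla u|^q\le g(z)\big(|\nabla z|^q-|\nabla u|^q\big)\le C|\nabla W|.
\]
Test both inequalities with $W$ and use Sobolev's inequality. This gives
\[
\|\nabla W\|_{L^2}^2\le C\int_B|\nabla W|\,W\,dx\le C\,|\{l<z-T_k(u)<l_0\}|^{1/N}\,\|\nabla W\|_{L^2}^2,
\]
which is impossible for $l$ close to $l_0$.
\end{proof}

\begin{Lemma}\label{radial}
Let $f_0$ be nonzero, nonnegative, integrable and radially nonincreasing. Suppose that the equation in \eqref{model}, with $f=f_0$, has a supersolution $u$ in $B_R$. Then there are positive, locally Lipschitz functions $V,Z$ on $(0,|B_R|)$ such that
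\begin{equation}\label{ode}
V'=-Z/P^2,\qquad Z'=f_0^*+g(V)(Z/P)^q,\qquad Z\ge F_{f_0}.
\end{equation}
\end{Lemma}

\begin{proof}
Schauder's theorem, in the space of radial $C^1$ functions, gives a radial solution of
\[
-\Delta v_n=T_n\big(g(|v_n|)|\nabla v_n|^q\big)+T_n(f_0)\quad\text{in }B_R,\qquad v_n=0\quad\text{on }\partial B_R.
\]
It is nonnegative and radially nonincreasing, and $v_n\le u$ by Lemma \ref{comp}. Write $v_n(x)=V_n(\omega_N|x|^N)$ and $Z_n=-P^2V_n'$. Then $Z_n(0)=0$ and
\[
Z_n'=T_n(f_0^*)+T_n\big(g(V_n)(Z_n/P)^q\big).
\]
Since $Z_n$ is nondecreasing, for $s=|B_r|<|B_R|$ we have
\[
Z_n(s)\int_s^{|B_R|}P^{-2}\le V_n(s)\le\operatorname*{ess\,inf}_{B_r}u<\infty.
\]
So $V_n$ and $Z_n$ are locally bounded and locally equi-Lipschitz. The Arzel\`a--Ascoli theorem gives \eqref{ode}.
\end{proof}

In the situation of Lemma \ref{radial}, put $v(r)=V(\omega_Nr^N)$. Then
\begin{equation}\label{oder}
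(r^{N-1}|v'|)'=r^{N-1}\big(f_0+g(v)|v'|^q\big),\qquad r^{N-1}|v'(r)|\ge\int_0^rf_0\,\rho^{N-1}d\rho.
\end{equation}
Integrating $|v'|$ over $(r,2r)$, we get
\begin{equation}\label{lower}
v(r)\ge2^{1-N}r^{2-N}\int_0^rf_0\,\rho^{N-1}d\rho\qquad\text{for }r<R/2.
\end{equation}
If $v$ is unbounded, we use the level $t$ as the variable. Let $r(t)$ be the inverse of $v$, and define
\[
y(t)=r(t)^{N-1}|v'(r(t))|,\qquad \I(t)=\int_1^tg(\tau)\tau^{\alpha_1-1}d\tau.
\]
The function $y$ is positive and nonincreasing.

\begin{Lemma}\label{level}
Suppose that $v$ is unbounded, and let $t_0=v(R/2)$. As $t\to\infty$,
\begin{gather}
r(t)^{2-N}=(N-2)\int_{t_0}^t\frac{d\tau}{y(\tau)}+O(1)\le\big(N-2+o(1)\big)\frac t{y(t)},\label{la}\\
y(t)\ge\int_0^{r(t)}f_0\,\rho^{N-1}d\rho+\int_t^\infty g(\tau)\,y(\tau)^{q-1}\,r(\tau)^{(N-2)(1-\alpha_1)}d\tau.\label{lb}
\end{gather}
If $\I$ is unbounded, then $y(t)\le C\,\I(t)^{-\zeta}$ for large $t$.
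\end{Lemma}

\begin{proof}
We have $r'=-r^{N-1}/y$, which gives \eqref{la}. Integrating \eqref{oder}, changing variables and using \eqref{id} gives \eqref{lb}. The same computation shows that, for large $t$,
\[
-y'\ge g(t)\,y^{q-1}r^{(N-2)(1-\alpha_1)}\ge C^{-1}g(t)\,t^{\alpha_1-1}y^{1+1/\zeta}.
\]
Here we used \eqref{la} and $q-\alpha_1=1+1/\zeta$. Thus $(y^{-1/\zeta})'\ge C^{-1}\I'$, and the last assertion follows.
\end{proof}

\subsection{The necessary conditions}

\begin{proof}[Proof of Theorem \ref{optimal}]
We may assume that $B_R\subset\Omega$. Lemma \ref{radial} then applies to every nonzero, nonnegative, radially nonincreasing $f_0\in L^m(B_R)$.

Suppose that $\inf g>0$, and take $f_0$ equal to a constant $K$ in $B_R$. With $s_0=|B_R|$, we have $Z(s_0/2)\ge Ks_0/2$ and $Z'\ge C^{-1}Z^q$, where $C$ is independent of $K$. For large $K$, the function $Z$ blows up before $s_0$, a contradiction. Hence $g(t)\to0$.

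Suppose now that \eqref{gm} fails and $m>1$, or that \eqref{g1} fails and $m=1$. In both cases $t^{1-\sigma}\I(t)^\zeta$ is unbounded as $t\to\infty$. For $m=1$ this is immediate. For $m>1$ it follows from $\I(t)\ge C^{-1}g(t)t^{\alpha_1}$, valid for $t\ge2$, and from $\alpha_1=\alpha_m+(\sigma-1)/\zeta$. Choose $t_j\to\infty$ such that
\[
2^{-j\sigma}t_j^{1-\sigma}\I(t_j)^\zeta\to\infty.
\]
Let $r_j=(2^jt_j)^{-1/\beta}$ and
\[
f_0=2^{N-1}N\sum_{j\ge1}2^{-j}r_j^{-N/m}\chi_{B_{r_j}}\in L^m(\R^N).
\]
By \eqref{lower}, $v(r_j)\ge t_j$ for large $j$. So $v$ is unbounded and $r(t_j)\ge r_j$. By \eqref{lb},
\[
y(t_j)\ge2^{-j}r_j^{N-N/m}=2^{-j\sigma}t_j^{1-\sigma}.
\]
This contradicts the bound $y\le C\I^{-\zeta}$ of Lemma \ref{level}.
\end{proof}

\subsection{The radial criterion}

\begin{proof}[Proof of Theorem \ref{reduction}]
Clearly (a) implies (b), and we saw in Section 2 that (b) implies (c). Assume (c), take $V,Z$ from Lemma \ref{radial}, and let $f$ be as in (a).

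If $\alpha>\alpha_1$, then \eqref{g1} holds and Theorem \ref{exist} applies. If $V$ is bounded, then $Z(s)\int_s^{2s}P^{-2}\le\sup V$, so $F_f(s)\le Cs^\nu$ for small $s$. In this case Propositions \ref{barm} and \ref{conv} apply, with any $m<\frac N2$ so close to $\frac N2$ that $\alpha_m\le0$.

We may therefore assume that $0\le\alpha\le\alpha_1<\theta$ and $V(0+)=\infty$. We show that $g,V,Z$ form a barrier for $f$ on a small interval; Proposition \ref{conv} then gives (a). Condition B1 holds with $F=Z(0+)+F_{f_0}$. Since $\alpha<\theta$, the function $\Gamma(V)$ is unbounded. It remains to prove that $b$ is nonincreasing near $0$.

Let a dot denote $s\,\frac d{ds}$. For small $s$, set
\[
X=\frac{sZ}{P^2V},\qquad Q=\frac{s\,g(V)Z^{q-1}}{P^q},\qquad \hat\alpha=-\frac{Vg'(V)}{g(V)}.
\]
Then $\hat\alpha\ge0$, and $\hat\alpha\to\alpha$ as $s\to0$. Since $sf_0^*\le F_{f_0}\le Z$, we have $Q\le\dot Z/Z\le Q+1$. Logarithmic differentiation and \eqref{id} give
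\begin{equation}\label{dyn}
\frac{\dot X}X\ge Q+X-\nu,\qquad
\frac{\dot Q}Q\ge\hat\alpha X+(q-1)Q-\nu\alpha_1,\qquad
\frac{\dot b}b\le Q+\frac{\hat\alpha}\theta X-\nu.
\end{equation}
Let $\lambda\in(0,1)$ and $L=Q+\lambda X$. Where $L>\nu$, we may replace $\nu$ by $L$ in the first two inequalities. As $q-1-\alpha_1=1/\zeta$, we obtain
\begin{equation}\label{quad}
\dot L\ge\frac1\zeta Q^2+(\hat\alpha-\lambda\alpha_1)QX+\lambda(1-\lambda)X^2\qquad\text{where }L>\nu.
\end{equation}

If $\alpha>0$, choose $\lambda\in(\alpha/\theta,\alpha/\alpha_1)$. The mixed term in \eqref{quad} is then nonnegative for small $s$. If $\alpha=0$, choose $\lambda$ so small that $\lambda\alpha_1^2<4(1-\lambda)/\zeta$. The quadratic form obtained by dropping $\hat\alpha$ from \eqref{quad} is then positive definite. In both cases there are $s_1,\delta>0$ such that, on $(0,s_1]$,
\[
\hat\alpha/\theta\le\lambda,\qquad\text{and}\qquad \dot L\ge\delta L^2\ \text{ where }L>\nu.
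\]
If $L(s)>\nu$ at some $s\le s_1e^{-1/(\delta\nu)}$, then $L$ would blow up before $s_1$, which is impossible. Hence $L\le\nu$ for all such $s$. The third inequality in \eqref{dyn} then gives $\dot b\le0$.
\end{proof}

\subsection{The thresholds and the limit case}

\begin{proof}[Proof of Theorem \ref{threshold}]
By Theorem \ref{reduction}, it suffices to study (c). Let $c$ attain the maximum that defines $K^*$. Put $U=c|x|^{-\beta}$ if $m>1$, and $U=c|x|^{2-N}(\log\frac1{|x|})^{-\zeta}$ if $m=1$. A direct computation using \eqref{id} shows that, near the origin,
\[
-\Delta U-g(U)|\nabla U|^q=
\begin{cases}K^*\psi&\text{if }m>1,\\ (K^*+o(1))\psi&\text{if }m=1.\end{cases}
\]
This proves (c) in the stated ranges of $K$.

Conversely, assume (c) for some $K>0$. By \eqref{lower}, $v$ is unbounded, so Lemma \ref{level} applies. We show that $K\le K^*$.

\smallskip
\emph{The case $m>1$.} The first integral in \eqref{lb} equals $\frac K{\beta(\sigma-1)}r(t)^{\beta(\sigma-1)}$. By \eqref{lower}, $r(t)\ge C^{-1}t^{-1/\beta}$, and so $y(t)\ge C^{-1}t^{1-\sigma}$. Lemma \ref{level} gives $y(t)\le Ct^{1-\sigma}$. We may thus define $c\in(0,\infty)$ by
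\[
\liminf_{t\to\infty}t^{\sigma-1}y(t)=\beta c^\sigma.
\]
The equality in \eqref{la} yields $r(t)\ge(1-o(1))(c/t)^{1/\beta}$. Insert these lower bounds for $y$ and $r$ in \eqref{lb}. By \eqref{id}, we get
\[
\beta c^\sigma\ge\frac{c^{\sigma-1}}{\beta(\sigma-1)}\big(K+\gamma\beta^qc^{q-\alpha}\big).
\]
Since $\beta^2(\sigma-1)=a_0$, it follows that $K\le K^*$.

\smallskip
\emph{The case $m=1$.} Now $\beta=N-2$, and the first integral in \eqref{lb} equals $\frac K\zeta(\log\frac1{r(t)})^{-\zeta}$. By \eqref{lower}, $\log t\ge(\beta-o(1))\log\frac1{r(t)}$. Using also the inequality in \eqref{la}, we obtain
\[
y(t)\ge(1-o(1))\Big[\frac{K\beta^\zeta}{\zeta(\log t)^\zeta}+\gamma\beta^{\alpha-1}\int_t^\infty y(\tau)^{q-\alpha}\frac{d\tau}\tau\Big].
\]
Lemma \ref{level} gives $y(t)\le C(\log t)^{-\zeta}$. So we may define $c\in(0,\infty)$ by $\liminf_{t\to\infty}(\log t)^\zeta y(t)=c\beta^{\zeta+1}$. Since $\zeta(q-\alpha)=\zeta+1$, the last inequality gives
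\[
c\beta\zeta\ge K+\gamma\beta^qc^{q-\alpha}.
\]
Again $K\le K^*$.

\smallskip
Finally, let $m=1$ and $f\in L(\log L)^\zeta$. Then
\[
F_f(s)\big(\log\tfrac1s\big)^\zeta\le\int_0^sf^*(\tau)\big(\log\tfrac1\tau\big)^\zeta d\tau\to0\qquad\text{as }s\to0,
\]
whereas $F_{f_0}(s)(\log\frac1s)^\zeta$ has a positive limit for every $K>0$. So (a) applies to $f$. On the other hand, near the origin $\psi$ belongs to $L(\log L)^{\zeta'}$ for every $\zeta'<\zeta$, and $K\psi$ is not admissible for $K>K^*$.
\end{proof}

\section{A counterexample for irregular $g$}

Theorems \ref{exist} and \ref{optimal} require no regularity of $g$ beyond H1. Theorem \ref{reduction} does.

\begin{Proposition}\label{counter}
Let $N=4$ and $q=\frac32$. There are a function $g$ satisfying {\rm H1} and $g(t)\to0$, and a datum $f_0$ as in Theorem \ref{reduction}, for which {\rm(c)} holds and {\rm(a)} fails.
\end{Proposition}

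The function $g$ will be a staircase. In the radial problem, the solution lies above a step of $g$ on the support of the corresponding part of the datum. A highly conducting medium with small inclusions keeps it just below the step, where the gradient term produces extra flux.

\begin{proof}
For $c\in\R$, let $p_c(r)=r^{-2}(1+c\sqrt r)^{-2}$. A radial function with $v'=-p_c$ solves $-\Delta v=|\nabla v|^{3/2}$ where $1+c\sqrt r>0$.

\smallskip
\emph{Step 1: a subsolution.} We claim that there are $\eta,\kappa\in(0,1)$, $R_0>2$ and a bounded function $a\ge1$ with the following property. For each $R\ge R_0$ there is a locally Lipschitz function $z_R$ in $B_R$, tending to $-\infty$ at $\partial B_R$, such that $z_R\le1-\eta$, $z_R\ge\kappa$ in $B_{R/4}$, and
\begin{equation}\label{sub}
-\Div(a\nabla z_R)\le(1-\eta)\big(4\chi_{B_1}+|\nabla z_R|^{3/2}\big).
\end{equation}

Let $\rho>0$ be small. Let $D$ be a finite union of balls $B_\rho(x_i)$ whose closures are disjoint and contained in $B_1$, with $|D|$ bounded below independently of $\rho$. Put $\bar r=1+\rho^{7/4}$, $\Sigma=B_{\bar r}\setminus\overline D$ and $\ell=1-2\rho^2$. With $d=|x-x_i|$ and $c=-R^{-1/2}$, define
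\[
z^0=\begin{cases}
\ell+(1-\rho^2)\big[\frac12(\rho^2-d^2)+\frac1{20}(\rho^{7/2}-d^{7/2})\big]&\text{in }B_\rho(x_i),\\[1mm]
\ell&\text{in }\overline\Sigma,\\[1mm]
\ell-(1+\rho^2)\int_{\bar r}^{|x|}p_c&\text{for }\bar r<|x|<R.
\end{cases}
\]
In $D$ we have $-\Delta z^0=(1-\rho^2)(4+\frac{77}{80}d^{3/2})$ and $|\nabla z^0|\ge(1-\rho^2)d$. For $|x|>\bar r$ we have $-\Delta z^0=(1+\rho^2)^{-1/2}|\nabla z^0|^{3/2}$. Hence
\[
-\Delta z^0\le(1-\rho^2/3)\big(4\chi_{B_1}+|\nabla z^0|^{3/2}\big)\qquad\text{outside }\overline\Sigma.
\]
Also $z^0\le1-\rho^2$. Since $p_c\le4r^{-2}$ for $r\le R/4$, dominated convergence gives
\[
\lim_{R\to\infty}\ \inf_{B_{R/4}}z^0=\ell-\frac{1+\rho^2}{\bar r}=\rho^{7/4}+O(\rho^2).
\]

The slope of $z^0$ on the inner side of $\partial D$ is $e_0=(1-\rho^2)(\rho+\frac7{40}\rho^{5/2})$. Its slope on the outer side of $\partial B_{\bar r}$ tends to $(1+\rho^2)\bar r^{-2}$ as $R\to\infty$. Put $e_1=(1-\rho^2)e_0$ and $e_2=(1+2\rho^2)\bar r^{-2}$. For small $\rho$,
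\[
e_2|\partial B_{\bar r}|-e_1|\partial D|=4|B_1\setminus D|-\tfrac7{10}|D|\rho^{3/2}+O(\rho^{7/4})<4(1-\rho^2)|B_1\setminus D|.
\]
Fix such a $\rho$. There is $\phi\in C_c^\infty(B_1\setminus\overline D)$ with $\phi\le4(1-\rho^2)$ whose integral equals the left-hand side. Since $\Sigma$ is smooth and connected, the Neumann problem
\[
-\Delta w=\phi\ \text{ in }\Sigma,\qquad \partial_nw=e_1\ \text{ on }\partial D,\qquad \partial_nw=-e_2\ \text{ on }\partial B_{\bar r},
\]
where $n$ is the outer normal of $\Sigma$, has a smooth solution. Extend it to $w\in C_c^\infty(B_2)$; it does not depend on $R$. Let $a=\Lambda$ in $\Sigma$ and $a=1$ elsewhere, and set $z_R=z^0+w/\Lambda$.

In $\Sigma$ we have $-\Div(a\nabla z_R)=\phi$. The surface part of $-\Div(a\nabla z_R)$ has density $e_1-e_0+O(1/\Lambda)$ on $\partial D$, and $(1+\rho^2)p_c(\bar r)-e_2+O(1/\Lambda)$ on $\partial B_{\bar r}$. Both are negative when $\Lambda$ and $R$ are large. Outside $\overline\Sigma$, the term $w/\Lambda$ produces errors $O(1/\Lambda)$, uniformly in large $R$. They occur only in $B_2\setminus\overline\Sigma$, where $4\chi_{B_1}+|\nabla z^0|^{3/2}$ is bounded away from zero. Fixing $\Lambda$ large proves the claim, with $\eta=\rho^2/4$ and $\kappa=\rho^{7/4}/2$.

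\smallskip
\emph{Step 2: choice of $g$ and $f_0$, and proof of} (c). For $c>0$, let $v$ be the radial function vanishing at infinity with $v'=-p_c(r)$ for $r\ge1$ and $v'=-p_c(1)r$ for $r\le1$. Fix $c$ so small that
\[
M:=4p_c(1)\ge4(1-\eta),\qquad \tau:=v|_{r=1}>1-\eta.
\]
Given $\e_j,r_j>0$, $j\ge1$, put
\[
t_j=\e_j^{-2}r_j^{-1},\qquad v_j(x)=t_jv(x/r_j),\qquad f_j=Mt_jr_j^{-2}\chi_{B_{r_j}}.
\]
Then $-\Delta v_j=f_j+\e_j|\nabla v_j|^{3/2}\chi_{\{|x|>r_j\}}$. For $|x|\ge r_j$, $|\nabla v_j|$ is comparable to $t_jr_j^2|x|^{-3}$, and $t_jr_j^2=r_j/\e_j^2$.

Set $v_0=1-|x|^2$, $r_0=1$, $t_0=0$ and $L_j=\sum_{i<j}\|\nabla v_i\|_{L^\infty(B_1)}$. Take $\delta>0$ with $(1-\eta)(1+2\delta)^{3/2}\le1$. Choose inductively first $\e_j$ and then $r_j$, both decreasing to $0$, so that for $j\ge1$
\begin{gather*}
\e_j\big[(2+1/\delta)L_j\big]^{3/2}\le8,\qquad \sum_{i>j}|\nabla v_i|\le\delta|\nabla v_j|\ \text{ for }|x|\ge r_j,\qquad t_jr_j^2\le2^{-j},\\
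t_j\ge32^j,\qquad (1-\eta)t_j>\tau t_{j-1},\qquad R_j:=2^{-j}/r_j\ge R_0.
\end{gather*}
Let $g=(1-\eta)\e_j$ on $[\tau t_{j-1},(1-\eta)t_j]$, and let $g$ be affine on the remaining intervals. Put $f_0=\sum_{j\ge1}f_j\in L^1(\R^4)$ and $U=\sum_{j\ge0}v_j$.

For $r_j<|x|<r_{j-1}$ we have $U\ge\tau t_{j-1}$ and
\[
|\nabla U|\le(1+\delta)|\nabla v_j|+L_j\le\max\big\{(1+2\delta)|\nabla v_j|,\ (2+1/\delta)L_j\big\}.
\]
Therefore
\[
g(U)|\nabla U|^{3/2}\le\e_j|\nabla v_j|^{3/2}+8\le-\Delta U-f_0.
\]
The function $U$ is $C^{1,1}_{\rm loc}$ away from the origin, radially decreasing and unbounded. So it is a supersolution in $B_1$, and (c) holds.

\smallskip
\emph{Step 3: failure of} (a). Let $\Omega$ be a bounded open set containing disjoint balls $B_{2^{-j}}(y_j)$, $j\ge1$. Let $A=a((x-y_j)/r_j)\,\mathrm{Id}$ in the $j$-th ball and $A=\mathrm{Id}$ elsewhere. Put $f=\sum_jf_j(\cdot-y_j)$, so that $F_f\le\sum_jF_{f_j}=F_{f_0}$.

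Suppose that the Dirichlet problem for \eqref{eqA} has a renormalized solution $u$. The function $z_j=t_jz_{R_j}((x-y_j)/r_j)$ satisfies $z_j\le(1-\eta)t_j$. By \eqref{sub},
\[
-\Div(A\nabla z_j)\le g(z_j^+)|\nabla z_j|^{3/2}+f\qquad\text{in }B_{2^{-j}}(y_j).
\]
Lemma \ref{comp}, applied in a slightly smaller ball, gives $u\ge\kappa t_j$ in $B_{2^{-j-2}}(y_j)$. Hence $\|u\|_{L^1}\ge C^{-1}16^{-j}t_j\ge C^{-1}2^j$ for every $j$, which is absurd.
\end{proof}

\end{document}
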